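\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\proj}{Proj}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\gv}{\mathbf g}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}

\title{Prime cones in tropical totally positive cluster varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a positively graded cluster algebra with large cluster complex, presented by finitely many cluster variables that include one cluster. We prove that the maximal prime cones in the totally positive tropicalization of the presenting ideal are in bijection with the seeds for which the generators form a Khovanskii basis. Bossinger attached such a cone to a seed under further hypotheses on the seed, on its neighbours and on the rank of the exchange matrix. We remove these hypotheses and show that there are no other maximal prime cones. We also prove her conjecture that a finite global Khovanskii basis forces finite cluster type. The bijection applies to all Grassmannians and to all full flag varieties of type $\mathtt A$ in their Pl\"ucker embeddings.
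\end{abstract}

\section{Introduction}

A projective variety whose homogeneous coordinate ring $A$ is a cluster algebra has two sources of toric degenerations.
\begin{itemize}
\item[T1] A maximal cone with prime binomial initial ideal in the tropicalization of an ideal presenting $A$ gives a Gr\"obner toric degeneration \cite{KM}.
\item[T2] A seed gives a $\gv$-vector valuation, and hence a toric degeneration if the value semigroup is finitely generated \cite{GHKK,BCMN}.
\end{itemize}
Bossinger \cite{Bos} showed that certain degenerations of the second kind are of the first kind, and that their cones are totally positive. We show that total positivity characterizes them.

Let $A$ be a skew-symmetrizable cluster algebra of geometric type over $\RR$, with $n\ge1$ mutable and $m$ frozen directions, and put $d=n+m$. The frozen variables are not inverted. They count as cluster variables and belong to every cluster. Seeds are taken up to relabelling, and $\tilde B_s\in\ZZ^{d\times n}$ is the extended exchange matrix of the seed $s$. We call $A$ {\bf positively graded} if it has a $\ZZ$-grading in which every cluster variable is homogeneous of positive degree. Initial forms are taken in the minimum convention.

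\medskip
{\bf Cones from seeds.}
Let $\cB=\{a_1,\dots,a_N\}$ be cluster variables generating $A$, so that $A\cong\RR[x_1,\dots,x_N]/J_\cB$. Let $G_{s;\cB}$ be the $d\times N$ matrix whose columns are their $\gv$-vectors with respect to $s$, and set
\[
\tau_s:=\{vG_{s;\cB}\ :\ v\in\RR^d,\ v\tilde B_s\ge0\}\subset\RR^N .
\]
The valuation $\gv_s$ is defined whenever $v\tilde B_s>0$ for some row vector $v$, in particular if $\tilde B_s$ has full rank. We call $s$ a {\bf Khovanskii seed} for $\cB$ if $\gv_s$ is defined and $\gv_s(\cB)$ generates its value semigroup.

The main theorem of Bossinger \cite[Theorem 1.1]{Bos} assumes that $s$ and all its $n$ neighbours are Khovanskii seeds, that $\cB$ contains these $n+1$ clusters, and that there is a fully extended exchange matrix $\widetilde{B_s}$ of full rank. It concludes that the mutable rows of $-\widetilde{B_s}^{-T}G_{s;\cB}$ are rays of a maximal prime cone of $\trop^+(J_\cB)$.

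Following \cite{GHKK}, the cluster complex is {\bf large} if, for some seed, the mutable parts of the $\gv$-vectors of the cluster variables lie in no closed half-space of $\RR^n$. This holds if there is a reddening sequence. It also holds in the situation of \cite[Theorem 1.1]{Bos}. There, after inverting the frozen variables, $A$ has a theta basis indexed by all of $\ZZ^d$, so the mutable parts of $\gv_s(\cB)$ generate $\ZZ^n$ as a semigroup.

\begin{Theorem}\label{thm:main}
Let $A$ be positively graded with large cluster complex. Let $\cB$ be a finite set of cluster variables that generates $A$ and contains the frozen variables.
\begin{enumerate}
\item A seed $s$ is a Khovanskii seed for $\cB$ if and only if $\tau_s$ is a maximal prime cone of $\trop^+(J_\cB)$.
\item If $\cB$ contains at least one cluster, then $s\mapsto\tau_s$ is a bijection
\[
\{\text{Khovanskii seeds for }\cB\}\longrightarrow\{\text{maximal prime cones of }\trop^+(J_\cB)\}.
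\]
\end{enumerate}
For a Khovanskii seed $s$, the Gr\"obner degeneration given by $\tau_s$ has central fibre $\proj\RR[\gv_s(A\setminus\{0\})]$.
\end{Theorem}

Nothing is assumed about the neighbours of $s$ or about the rank, and the cluster of $s$ need not lie in $\cB$. Examples~\ref{exp:frozen} and~\ref{exp:cluster} show that neither remaining containment condition can be dropped. In full rank we obtain all the rays.

\begin{Corollary}\label{cor:rays}
In Theorem~\ref{thm:main} let $s$ be a Khovanskii seed, and let $E_s$ be an invertible $d\times d$ matrix whose first $n$ columns form $\tilde B_s$. Then the last $m$ rows of $E_s^{-1}G_{s;\cB}$ are a basis of the lineality space. Modulo this space $\tau_s$ is simplicial, and its rays are spanned by the first $n$ rows. In the situation of part 2, the maximal prime cones generate a fan isomorphic to the subfan of the cluster complex generated by the chambers of the Khovanskii seeds.
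\end{Corollary}

For skew-symmetric data $E_s=-\widetilde{B_s}^{T}$ is an admissible choice, and it gives the matrix of \cite{Bos}.

\medskip
{\bf Earlier work and method.}
In finite type, with all cluster variables as generators, Speyer and Williams conjectured that the positive tropicalization is described by the cluster complex \cite[Conjecture 8.1]{SW}. For proofs see \cite{JLS,AHL}. The Gr\"obner theory of $\Gr(2,\ell)$ and $\Gr(3,6)$ is worked out in \cite{BMN}. In infinite type the cluster chambers do not cover the tropical space, so the difficulty in part 2 is to show that a prime cone lies over a chamber at all.

We do this in two steps. First, a degree argument shows that at a general point of a prime cone one cannot raise the values of the generators while keeping those of the frozen variables. Second, a connectedness argument shows that such points lie in the cluster complex. The second step is an auxiliary statement in the spirit of the dominance regions of \cite{Qin22,RS}, and it uses Qin's freezing operators \cite{Qin24}.

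We do not address whether largeness is needed in part 2, and we do not classify prime cones of lower dimension.

\subsection{Applications}

{\bf Global Khovanskii bases.}
A set is a {\bf global Khovanskii basis} if it is a Khovanskii basis for every $\gv_s$. Bossinger conjectured that a finite one exists only in finite type \cite[Conjecture 1.3]{Bos}. We prove a quantitative form of this. It needs no grading, no largeness and no theta basis, and the elements of $\cB$ may be arbitrary.

\begin{Theorem}\label{thm:global}
Suppose the extended exchange matrices of $A$ have full rank. Let $\cB\subset A\setminus\{0\}$ be finite and let $t$ be any seed. The number of seeds $s$ for which $\cB$ is a Khovanskii basis for $\gv_s$ is at most the number of vertices of the Newton polytope of $\prod_{b\in\cB}b$, expanded in the cluster of $t$. The algebra $A$ has a finite global Khovanskii basis if and only if it is of finite type.
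\end{Theorem}

{\bf Grassmannians and flag varieties.}
For Pl\"ucker ideals, every toric degeneration given by a totally positive maximal prime cone comes from a seed.

\begin{Corollary}\label{cor:Gr}
Let $J$ be the Pl\"ucker ideal of $\Gr(k,\ell)$ with $2\le k\le\ell-2$, or of the variety of full flags in $\RR^\ell$ with $\ell\ge3$. The maximal prime cones of $\trop^+(J)$ are in bijection with the seeds for which the Pl\"ucker coordinates form a Khovanskii basis. Modulo lineality each is simplicial, with $(k-1)(\ell-k-1)$ or $\binom{\ell-1}{2}$ rays respectively.
\end{Corollary}

\subsection{Structure of the paper}
In \S\ref{sec:init} we collect two lemmas on initial ideals. In \S\ref{sec:cluster} we recall tropical points, carry out the two steps above and prove Theorem~\ref{thm:main}. The applications are in \S\ref{sec:global} and \S\ref{sec:Gr}.

\section{Initial ideals and valuations}\label{sec:init}

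For $v\in\RR^d$ and a nonzero Laurent polynomial $f=\sum c_qz^q$ put $v(f):=\min\{\langle v,q\rangle:c_q\neq0\}$. Let $\init_v(f)$ be the sum of the terms attaining the minimum. Then $f\mapsto v(f)$ is a valuation and $v\mapsto v(f)$ is concave. The latter function is linear near $v$ exactly when $\init_v(f)$ is a single term.

In this section $A\subset\RR[z_1^{\pm1},\dots,z_d^{\pm1}]$ is any subalgebra containing the $z_i$. We assume it is generated by $\cB=\{a_1,\dots,a_N\}$, where the $a_j$ have nonnegative coefficients and are homogeneous of positive degree for a grading $\deg z^q=\langle\delta,q\rangle$ with $\delta\in\ZZ^d$. Let $J\subset S:=\RR[x_1,\dots,x_N]$ be the ideal of relations.

\subsection{The totally positive part}

We use the following standard facts \cite{Stu,SW}. All initial ideals $\init_w(J)$, $w\in\RR^N$, have the Hilbert function of $J$. The sets on which $\init_w(J)$ is constant are the relative interiors $\tau^\circ$ of the cones $\tau$ of a complete fan, the {\bf Gr\"obner fan}. The $w$ for which $\init_w(J)$ contains no nonzero polynomial with nonnegative coefficients form a closed subfan $\trop^+(J)$ of dimension at most $d$. A {\bf maximal prime cone} of $\trop^+(J)$ is a $d$-dimensional cone of this subfan whose initial ideal is prime. We do not require the ideal to be binomial. Put
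\[
\varphi(v):=(v(a_1),\dots,v(a_N)),\qquad I_v:=\ker\big(x_j\mapsto\init_v(a_j)\big)\subset S .
\]
The next lemma is a variant of the positive parametrization of \cite{SW}.

\begin{Lemma}\label{lem:param}
\begin{enumerate}
\item We have $\init_{\varphi(v)}(J)\subset I_v$.
\item If $w\le\varphi(v)$ coordinatewise, then $\init_w(J)$ vanishes at a point of $\RR^N_{\ge0}$ with support $\{j:w_j=v(a_j)\}$.
\item We have $\varphi(\RR^d)\subset\trop^+(J)$. If all $z_i$ lie in $\cB$, then $\varphi$ is a bijection onto $\trop^+(J)$, and its inverse is a coordinate projection.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $w\le\varphi(v)$. Put $a_j':=\init_v(a_j)$ if $w_j=v(a_j)$, and $a'_j:=0$ otherwise. For nonzero $f\in J$, the part of $f(a_1,\dots,a_N)=0$ of $v$-weight $w(f)$ is $\init_w(f)(a_1',\dots,a_N')$, so this expression vanishes. This proves 1. Evaluating at $z=(1,\dots,1)$ proves 2, and the case $w=\varphi(v)$ of 2 gives the inclusion in 3.

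Now assume that all $z_i$ lie in $\cB$. Let $w\in\trop^+(J)$ and let $v$ consist of its coordinates at the $z_i$. Clearing denominators in $a_j$ gives $x^\alpha x_j-h\in J$, where $x^\alpha$ and $h$ involve only the variables of the $z_i$ and $h$ has nonnegative coefficients. If $w_j\ne v(a_j)$, all coefficients of the initial form of this relation have the same sign, which is impossible. So $w=\varphi(v)$.
\end{proof}

\subsection{Khovanskii bases}

A total order on the group $\ZZ^d$ defines a valuation $\nu$ that sends a Laurent polynomial to its least exponent. The set $\cB$ is a {\bf Khovanskii basis} for $\nu$ if $\nu(\cB)$ generates the monoid $\nu(A\setminus\{0\})$. The following criterion is known, compare \cite[Theorem 11.4]{Stu} and \cite{KM,Bos21}.

\begin{Lemma}\label{lem:Khov}
Suppose that $\init_v(a_j)=c_jz^{q_j}$ for all $j$.
\begin{enumerate}
\item If the $q_j$ span $\RR^d$, then $\init_{\varphi(v)}(J)$ is prime if and only if it equals $I_v$.
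\item If $\nu(a_j)=q_j$ for all $j$, then $\cB$ is a Khovanskii basis for $\nu$ if and only if $\init_{\varphi(v)}(J)=I_v$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In 1, both ideals in the inclusion $\init_{\varphi(v)}(J)\subset I_v$ have dimension $d$, and $I_v$ is prime. For 2, compare Hilbert functions in a degree $e$. The dimension of $(S/\init_{\varphi(v)}(J))_e$ is $\dim A_e$, which is the number of elements of degree $e$ in $\nu(A\setminus\{0\})$. The dimension of $(S/I_v)_e$ is the number of elements of degree $e$ in the submonoid generated by the $q_j$.
\end{proof}

\section{Seeds and prime cones}\label{sec:cluster}

\subsection{Tropical points and cluster chambers}

A seed $s$ has cluster $A_s=(A_{1;s},\dots,A_{d;s})$ with mutable indices $[n]$. Let $\hat y_{k;s}$ be the Laurent monomial in $A_s$ whose exponent is the $k$th column of $\tilde B_s$. The exchange relation reads $A_{k;s}A_{k;\mu_k(s)}=M_++M_-$, where $M_\pm$ are coprime monomials with $M_+/M_-=\hat y_{k;s}$.

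As in \S\ref{sec:init}, a vector $v_s\in\RR^d$ defines a valuation $v$ on the ambient field, using the coordinates $A_s$. Expanding in powers of $A_{k;s}$ shows that $v$ has the same form in the coordinates $A_{\mu_k(s)}$, with
\begin{equation}\label{eq:mut}
v(A_{k;s})+v(A_{k;\mu_k(s)})=v(M_-)+\min\{0,v(\hat y_{k;s})\}.
\end{equation}
These valuations form the {\bf Fock--Goncharov tropicalization} $\cT$ \cite{FG}. Each seed gives a chart $\cT\cong\RR^d$, $v\mapsto v_s$. For a cluster variable $a$ the function $v\mapsto v(a)$ is concave in every chart. The {\bf chamber} of $s$ is
\[
C_s:=\{v\in\cT:v(\hat y_{k;s})\ge0\text{ for all }k\in[n]\},
\]
and $C_s^\circ$ is defined by the strict inequalities. For $v\in C_s$ put $K_s(v):=\{k:v(\hat y_{k;s})=0\}$. By the mutation rule for $\hat y$-variables, a mutation at $k$ with $v(\hat y_{k;s})=0$ changes none of the numbers $v(\hat y_{j;s})$. So the set $Z$ where all of them vanish is independent of $s$. Its points are gradings in which all cluster variables are homogeneous. Hence $(v+z)(a)=v(a)+z(a)$ for $z\in Z$, in any chart.

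For $K\subset[n]$ let $\Sigma(s,K)$ be the seed pattern obtained from $s$ by freezing the indices outside $K$. Its tropicalization is again $\cT$. We use four known results.
\begin{itemize}
\item[C1] \cite{FZ,GHKK} Every cluster variable has the form $a=A_s^{\gv_s(a)}F_{a;s}(\hat y_{1;s},\dots,\hat y_{n;s})$, where $F_{a;s}$ is a polynomial with nonnegative coefficients and constant term $1$. Neither $F_{a;s}$ nor the mutable part $\bar\gv_s(a)\in\ZZ^n$ depends on the frozen rows of $\tilde B_s$.
\item[C2] \cite[Theorem 5.11]{GHKK} For $k\in[n]$ and $a$ running through one cluster, the entries $\gv_s(a)_k$ are all nonnegative or all nonpositive.
\item[C3] In full rank the $C_s$ are the maximal cones of a fan, the {\bf cluster complex}, whose dual graph is the exchange graph. This is \cite[Theorem 0.8]{GHKK} for the Langlands dual data, which has the same exchange graph \cite{Nak}, pulled back along $v\mapsto(v(\hat y_{k;s}))_k$.
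\item[C4] \cite[Theorem 1.1]{Qin24} Assume full rank. Let $a^K$ be obtained from the formula in C1 by setting $\hat y_{j;s}=0$ for $j\notin K$. Then $a^K$ is a cluster monomial of $\Sigma(s,K)$ times a Laurent monomial in the $A_{i;s}$ with $i\notin K$. (See also \cite{Mul,CL}.)
\end{itemize}
By C1 and by C4 with $K=\{k\}$, in any rank,
\begin{equation}\label{eq:yk}
\gv_s(a)_k<0\quad\Longrightarrow\quad\text{the monomial $y_k$ occurs in }F_{a;s}.
\end{equation}
By C1 we have $v(a)=\langle v_s,\gv_s(a)\rangle$ on $C_s$. Thus $\tau_s=\varphi(C_s)$, and any two charts are linearly related on $C_s$. Also by C1, for $v_0\in C_s$ and $K=K_s(v_0)$,
\begin{equation}\label{eq:local}
v(a)=v(a^K)\quad\text{for all $v$ near }v_0 .
\end{equation}

Appending an identity matrix below $\tilde B_s$ produces a pattern of full rank with the same exchange graph \cite{Nak}. It contains $\cT$ as the locus where the new frozen variables have value $0$. By C1 the values of cluster variables and $\hat y$-variables are unchanged there. So C3 shows that the sets $C_s^\circ$ are pairwise disjoint in any rank.

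If $C_s^\circ\neq\varnothing$, choose a total order on the group $\ZZ^d$ in which the columns of $\tilde B_s$ are positive. The {\bf $\gv$-vector valuation} $\gv_s$ sends $f\in A\setminus\{0\}$ to its least exponent in the cluster $A_s$. It agrees with the valuation of \cite{Bos,BCMN}, because the least exponent of a theta function is its $\gv$-vector.

\subsection{Pareto points}

Let $\cE$ be a finite set of cluster variables. For $v\in\cT$ put
\[
\Up_\cE(v):=\{v'\in\cT:\ v'(a)\ge v(a)\text{ for }a\in\cE,\quad v'(a)=v(a)\text{ for $a$ frozen}\}.
\]
In every chart this is a convex polyhedron with recession cone $\Up_\cE(0)$. We call $v$ an {\bf $\cE$-Pareto point} if $\Up_\cE(v)=\{v\}$, and we write $P_\cE$ for the set of these points. It grows with $\cE$. A {\bf Pareto point} is a point of some $P_\cE$. By convexity the condition can be tested in any neighbourhood of $v$. So in any chart
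\begin{equation}\label{eq:test}
v\in P_\cE\iff\text{no nonzero $u\in\RR^n\times\{0\}$ has $u(\init_v(a))\ge0$ for all }a\in\cE .
\end{equation}

\begin{Lemma}\label{lem:P}
Assume full rank and $n\ge2$. Let $\cE$ be the set of mutable variables of a finite family of seeds that is connected in the exchange graph. Work in the chart of a seed $t$ of the family, and suppose that $P:=P_\cE$ is nonempty.
\begin{enumerate}
\item $P$ is a finite union of closed polyhedral cones $\rho$, on each of which $v\mapsto v(a)$ is linear for every cluster variable $a$.
\item If $C_s$ meets $\rho^\circ$, then $\rho\subset C_s$.
\item $P\setminus Z$ is connected.
\end{enumerate}
\end{Lemma}

\begin{proof}
We first retract $\cT$ onto $P$, a standard device for sets of efficient points (compare \cite{Pel}). Since $P\neq\varnothing$, we have $\Up_\cE(0)=\{0\}$. So each $\Up_\cE(v)$ is a nonempty polytope. Its inequalities have fixed linear parts and right-hand sides that are continuous in $v$. By Hoffman's bound \cite{Hof} it therefore varies continuously in the Hausdorff metric. The function $v'\mapsto\sum_{a\in\cE}e^{-v'(a)}$ is convex. It is strictly convex on $\Up_\cE(v)$, because $\cE$ contains the mutable variables of $t$. Hence it has a unique minimizer $r(v)$ there, and $r$ is continuous. Every point of $\Up_\cE(r(v))$ is again a minimizer, so $r(v)\in P$. As $r$ fixes $P$, it is a retraction. In particular $P$ is closed.

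1. By \eqref{eq:test}, the closed set $P$ is a union of cones $\rho$ of the normal fan of the Newton polytope of $\prod_{a\in\cE}a$. Let $v_0,v_1\in\rho$. Let $v_\lambda$ and $v'_\lambda$, $0\le\lambda\le1$, be the affinely parametrized segments between them in the chart of $t$ and in the chart of an arbitrary seed. They agree on frozen variables, and for $a\in\cE$ concavity gives
\[
v'_\lambda(a)\ge(1-\lambda)v_0(a)+\lambda v_1(a)=v_\lambda(a).
\]
Since $v_\lambda\in P$, we get $v'_\lambda=v_\lambda$. So the coordinates of every chart are linear on $\rho$.

2. By 1 and \eqref{eq:mut}, both $v(\hat y_{k;s})$ and $\min\{0,v(\hat y_{k;s})\}$ are linear on $\rho$. So $v(\hat y_{k;s})$ does not take both signs on $\rho$. If it is nonnegative at a point of $\rho^\circ$, it is therefore nonnegative on $\rho$.

3. Let $W:=\{v:\Up_\cE(v)\cap Z=\varnothing\}$. Then $r(W)=P\setminus Z$, so it suffices to show that $W$ is connected. Put $V:=\RR^n\times\{0\}$. The set $W$ is stable under translation by $Z$ and contains the complement of $V+Z$. By full rank $\dim Z=m$, so $V+Z$ has codimension $c:=\dim(V\cap Z)$. For a seed $s$ let $\mathbf 1_s\in V$ be the point with value $1$ on the mutable variables of $s$. Since $n\ge2$, adjacent seeds share a mutable variable.

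If $c\ge2$, the complement of $V+Z$ is connected and dense, so $W$ is connected.

If $c=1$, it suffices to find a point of $W$ on the hyperplane $V+Z$. Write $V\cap Z=\RR z$. Since $\Up_\cE(0)=\{0\}$, the grading $z$ takes both signs on $\cE$. The family is connected, so it has a seed $s$ on whose mutable variables $z$ is neither everywhere positive nor everywhere negative. No multiple of $z$ lies in $\Up_\cE(\mathbf 1_s)$, so $\mathbf 1_s\in W$.

If $c=0$, then $W=(W\cap V)+Z$, and $W\cap V$ is the union of the convex sets $\{v\in V:v(a)>0\}$ for $a\in\cE$. Those belonging to one seed $s$ all contain $\mathbf 1_s$. So the union is connected.
\end{proof}

\begin{Proposition}\label{prop:reach}
If the cluster complex is large, then every Pareto point lies in a chamber.
\end{Proposition}

\begin{proof}
Appending an identity matrix preserves largeness and Pareto points, so we may assume full rank. Then all patterns $\Sigma(s,K)$ have full rank as well.

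We define two notions by recursion on the number $n\ge0$ of mutable directions. A point $v\notin Z$ is \emph{good} if there is a seed $s$ such that $v\in C_s$ and $\Sigma(s,K_s(v))$ is tidy. A pattern is \emph{tidy} if all its Pareto points outside $Z$ are good. The recursion is well founded, since $K_s(v)\ne[n]$ for $v\notin Z$. Patterns with $n=0$ are tidy because $Z=\cT$. Patterns with $n=1$ are tidy because their two chambers cover $\cT$.

\smallskip
\emph{Claim. A pattern that has a good Pareto point is tidy.}
\smallskip

The claim implies the proposition. Indeed, by largeness there is a seed $s_0$ such that finitely many $\bar\gv_{s_0}(a)$ positively span $\RR^n$. By \eqref{eq:test} the points of $C_{s_0}^\circ$ are Pareto points, and they are good. So all Pareto points outside $Z$ lie in chambers, and $Z$ lies in every chamber.

We prove the claim by induction on $n\ge2$. Given a good Pareto point and any other Pareto point outside $Z$, choose $\cE$ as in Lemma~\ref{lem:P} so that both lie in $P=P_\cE$. We first observe:
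\begin{itemize}
\item[$(*)$] If $v_0\in C_s$ and $K=K_s(v_0)$, then every $v\in P$ near $v_0$ is a Pareto point of $\Sigma(s,K)$.
\end{itemize}
To see this, let $O$ be an open neighbourhood of $v_0$ on which \eqref{eq:local} holds for all $a\in\cE$. Let $\cE'$ be the set of mutable variables of $\Sigma(s,K)$ that occur in the $a^K$, $a\in\cE$, according to C4. For $v\in P\cap O$, the set $\Up_{\cE'}(v)\cap O$, formed in $\Sigma(s,K)$, is contained in $\Up_\cE(v)=\{v\}$. This proves $(*)$.

Let $\rho$ be one of the cones of $P$ and let $v_0\in\rho\setminus Z$. We show that $v_0$ is good if and only if $\rho^\circ$ contains a good point.

Suppose $v_0$ is good, with seed $s$ and $K=K_s(v_0)$. Take $v_1\in\rho^\circ$ near $v_0$. By $(*)$ it is a Pareto point of the tidy pattern $\Sigma(s,K)$. So this pattern has a seed $s'$ with $v_1(\hat y_{k;s'})\ge0$ for $k\in K$, such that $\Sigma(s',K')$ is tidy for $K':=\{k\in K:v_1(\hat y_{k;s'})=0\}$. (If $v_1(\hat y_{k;s})=0$ for all $k\in K$, take $s'=s$.) Mutations in $K$ do not change the values of $v_0$ on the $\hat y$-variables. Thus $v_0(\hat y_{k;s'})$ is zero for $k\in K$ and positive for $k\notin K$. By Lemma~\ref{lem:P}.1, for small $\lambda>0$ the point $v=v_0+\lambda(v_1-v_0)\in\rho^\circ$ lies in $C_{s'}$ and has $K_{s'}(v)=K'$. So it is good.

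Conversely, suppose a point of $\rho^\circ$ is good, with seed $s$. By Lemma~\ref{lem:P} we have $\rho\subset C_s$, the set $K':=K_s(v)$ is the same for all $v\in\rho^\circ$, and $K'\subset K:=K_s(v_0)\subsetneq[n]$. If $K'=K$, then $v_0$ is good. Otherwise, by $(*)$, a point of $\rho^\circ$ near $v_0$ is a good Pareto point of $\Sigma(s,K)$. This pattern is then tidy by induction, and again $v_0$ is good.

So in each set $\rho\setminus Z$ either all points are good or none is. These sets form a finite closed cover of the connected space $P\setminus Z$, which contains a good point. Hence all its points are good.
\end{proof}

\subsection{Prime initial ideals give Pareto points}

\begin{Proposition}\label{prop:degree}
Let $A$ and $\cB$ be as in Theorem~\ref{thm:main}, and let $\cB$ contain the cluster of a seed $t$. Suppose that $\init_v(a_j)=c_jA_t^{q_j}$ for all $j$ in the chart of $t$, and that $\init_{\varphi(v)}(J_\cB)$ is prime. Then $v\in P_\cB$.
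\end{Proposition}

\begin{proof}
We work in the chart of $t$. The $q_j$ include the standard basis, so $\init_{\varphi(v)}(J_\cB)=I_v$ by Lemma~\ref{lem:Khov}. Let $\delta\in Z$ be the grading. Put $\delta_j:=\deg a_j$, $p_j:=q_j/\delta_j$ and $\Delta:=\operatorname{conv}(p_1,\dots,p_N)$. This is a polytope of dimension $d-1$ in a translate of the hyperplane $X:=\delta^\perp$. Here $d\ge2$, since a positive grading excludes the exchange relation $A_{k;t}A_{k;\mu_k(t)}=2$.

The set $\Up_\cB(v)$ is bounded. Indeed, a valuation $u\in\Up_\cB(0)$ is nonnegative on $\cB$, hence on $A$. So $\langle u_s,\gv_s(a)\rangle\ge u(a)\ge0$ for all seeds $s$ and all cluster variables $a$, and largeness gives $u=0$.

Assume $v\notin P_\cB$. By \eqref{eq:test} some nonzero linear form is nonnegative on $\Delta$ and vanishes at the points $p_j$ of all frozen variables. So these points lie in a facet $Q_0$ of $\Delta$. We derive a contradiction.

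For $y\in X$ put
\[
\psi_j(y):=\frac{(v+y)(a_j)-v(a_j)}{\delta_j},\qquad\psi(y):=\min_j\psi_j(y),\qquad v^y:=v+y-\psi(y)\delta .
\]
Then $\varphi(v^y)\ge\varphi(v)$, with equality exactly at the $j$ with $\psi_j(y)=\psi(y)$. By Lemma~\ref{lem:param}.2 this set of indices is the support of a point on the toric variety defined by $I_v$. By the correspondence between orbits and faces \cite[Chapter 5, Proposition 1.9]{GKZ}, it equals $\{j:p_j\in Q(y)\}$ for a nonempty face $Q(y)$ of $\Delta$. We note three properties.
\begin{itemize}
\item[(a)] If $y\ne0$, then $Q(y)\ne\Delta$. Otherwise $v^y=v$ by injectivity of $\varphi$, and so $y=0$.
\item[(b)] If $|y|$ is large, then $Q(y)\ne Q_0$. Otherwise $v^y$ lies in the bounded set $\Up_\cB(v)$, while $|v^y-v|\ge|y|$.
\item[(c)] If $|y|$ is small, then $\psi_j(y)=\langle y,p_j\rangle$ for all $j$.
\end{itemize}
Choose a shell $L=\{y\in X:\varepsilon\le|y|\le R\}$ with $0<\varepsilon<R$, such that (c) holds on its inner sphere and (b) on its outer sphere. For $\eta>0$ define a continuous map $\xi:L\to\Delta$ by
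\[
\xi(y):=\frac{\sum_j\chi_j(y)p_j}{\sum_j\chi_j(y)},\qquad\chi_j(y):=\max\{0,\ \eta+\psi(y)-\psi_j(y)\}.
\]
Every $y_0\in L$ has a neighbourhood that $\xi$ maps into $Q(y_0)$ for all small $\eta$. So by compactness, (a) and (b), we may choose $\eta$ so small that $\xi(L)\subset\partial\Delta$ and the image of the outer sphere avoids the relative interior of $Q_0$. Fix a point $p$ in the relative interior of $\Delta$. By (c), after decreasing $\eta$ we also have
\[
\langle y,\xi(y)\rangle\le\min_j\langle y,p_j\rangle+\eta<\langle y,p\rangle\quad\text{for }|y|=\varepsilon .
\]

Now $y\mapsto(p-\xi(y))/|p-\xi(y)|$ maps $L$ continuously to the unit sphere of $X$. On the inner sphere it pairs positively with $y$, so it is homotopic to $y\mapsto y/\varepsilon$. On the outer sphere it misses the direction of $p-q$ for any $q$ in the relative interior of $Q_0$, so it is homotopic to a constant map. The two restrictions are homotopic through $L$. This is impossible, since a sphere is not contractible.
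\end{proof}

\subsection{Proof of the main result}

We begin with two examples that explain the conditions on $\cB$. They use the usual cluster structure on the polynomial ring in the entries $p_{ij}$ of a square matrix, in which all minors are cluster variables \cite{FWZ}. In both cases the type is finite and the cluster complex is large.

\begin{Example}\label{exp:frozen}
For $2\times2$ matrices take the seed $s$ with mutable variable $p_{11}$, frozen variables $p_{12},p_{21},\det$, and $\hat y=p_{12}p_{21}/\det$. Then $p_{22}=p_{11}^{-1}\det\cdot(1+\hat y)$. Let $\cB$ consist of the four entries, so it omits the frozen variable $\det$. The $\gv$-vectors of the entries are linearly independent and $J_\cB=0$. So $s$ is a Khovanskii seed by Lemma~\ref{lem:Khov}. But $\tau_s$ is a half-space, while the only cone of $\trop^+(J_\cB)$ is $\RR^4$.
\end{Example}

\begin{Example}\label{exp:cluster}
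For $3\times3$ matrices let $\cB$ consist of the nine entries together with
\[
f_1=p_{12}p_{23}-p_{13}p_{22},\qquad f_2=p_{21}p_{32}-p_{22}p_{31},\qquad f_3=\det .
\]
This set contains all frozen variables. Give weight $2$ to $p_{11},p_{13},p_{33}$, weight $1$ to $p_{31},f_3$, and weight $0$ to the rest. The initial ideal contains
\[
f_1-p_{12}p_{23},\qquad f_2-p_{21}p_{32},\qquad f_3-p_{12}p_{23}p_{31},
\]
and comparing Hilbert functions shows that it is generated by them. It is prime and vanishes at $(1,\dots,1)$. It stays the same if we perturb the weights of the entries and keep these binomials homogeneous. So it belongs to a maximal prime cone of $\trop^+(J_\cB)$. However, $p_{11}p_{22}$ is the sum of $p_{12}p_{21}$ and a cluster variable, so $v(p_{11}p_{22})\le v(p_{12}p_{21})$ for all $v\in\cT$. Our weight violates this inequality, so the cone is not of the form $\tau_s$.
\end{Example}

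\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $J=J_\cB$ and $G=G_{s;\cB}$. Since $A$ is positively graded, no column of $\tilde B_s$ is zero. Hence $C_s^\circ$ is the interior of $C_s$. For $v\in C_s^\circ$ we have $\init_v(a_j)=A_s^{\gv_s(a_j)}$. So in the chart of $s$ the ideal $I_v$ is the toric ideal $I$ spanned by the binomials $x^\alpha-x^\beta$ with $G\alpha=G\beta$.

\emph{Part 1.} If $\tau_s$ is a maximal prime cone, it has dimension $d$. Then $C_s^\circ\ne\varnothing$ and $G$ has rank $d$, so $s$ is a Khovanskii seed by Lemma~\ref{lem:Khov}.

Conversely, let $s$ be a Khovanskii seed. The value semigroup contains the standard basis, so $G$ has rank $d$. By Lemma~\ref{lem:Khov} we have $\init_{\varphi(v)}(J)=I$ for all $v\in C_s^\circ$, and $S/I$ is the algebra of the value semigroup. Let $\tau\supset\tau_s$ be the Gr\"obner cone with initial ideal $I$. It lies in $\trop^+(J)$, because $I$ vanishes at $(1,\dots,1)$. The ideal $I$ is homogeneous for every weight in $\tau^\circ$, so $\tau$ lies in the row space of $G$. Thus $\tau$ is a maximal prime cone, and it remains to prove that $\tau=\tau_s$.

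Let $\cB'$ be the union of $\cB$ and the cluster of $s$. It is again a Khovanskii basis for $\gv_s$. By Lemma~\ref{lem:Khov} and Proposition~\ref{prop:degree} the points of $C_s^\circ$ lie in $P_{\cB'}$. By \eqref{eq:test} the vectors $\bar\gv_s(a)$, $a\in\cB'$, positively span $\RR^n$. They are nonnegative combinations of the $\bar\gv_s(a_j)$, so these positively span $\RR^n$ as well. Hence $\sum_j\alpha_j\bar\gv_s(a_j)=0$ for some positive integers $\alpha_j$. After increasing the $\alpha_j$ of the frozen variables we obtain a binomial $x^\alpha-x^\beta\in I$ in which $x^\beta$ involves only frozen variables.

Suppose $\tau\ne\tau_s$. Both cones are convex of dimension $d$, so $\tau^\circ$ contains a point of the relative boundary of $\tau_s$. This point is $\varphi(v)$ for some $v\in C_s$ with $v(\hat y_{k;s})=0$ for some $k$. By Lemma~\ref{lem:param}.1 we have $x^\alpha-x^\beta\in I_v$. So $\prod_j\init_v(a_j)^{\alpha_j}$ is a monomial, and each $\init_v(a_j)$ is a single term. But $\gv_s(a_j)_k<0$ for some $j$. By \eqref{eq:yk}, both $A_s^{\gv_s(a_j)}$ and $A_s^{\gv_s(a_j)}\hat y_{k;s}$ occur in $\init_v(a_j)$. This contradiction proves part 1 and the statement on the central fibre.

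\emph{Part 2.} Let $\cB$ contain the cluster of $t$. By Lemma~\ref{lem:param}.3 the map $\varphi:\cT\to\trop^+(J)$ is a bijection. The sets $C_s^\circ$ are pairwise disjoint, so $s\mapsto\tau_s$ is injective on Khovanskii seeds.

Let $\tau$ be any maximal prime cone of $\trop^+(J)$. In the chart of $t$, the set $\varphi^{-1}(\tau^\circ)$ is an injective linear image of $\tau^\circ$, so it is open. Choose $v$ in it with coordinates that are linearly independent over $\mathbb Q$. Its coordinates in any other chart generate the same value group, so they are independent too. Hence all $\init_v(a_j)$ are single terms, and no $v(\hat y_{k;s})$ vanishes. By Proposition~\ref{prop:degree}, $v$ is a Pareto point. By Proposition~\ref{prop:reach} it lies in a chamber $C_s$, and therefore in $C_s^\circ$. Since $\varphi$ is injective, $G_{s;\cB}$ has rank $d$. By Lemma~\ref{lem:Khov}, $s$ is a Khovanskii seed. By part 1, $\tau_s$ is a Gr\"obner cone. Its relative interior contains $\varphi(v)\in\tau^\circ$, so $\tau=\tau_s$.
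\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rays}]
The rows $u_i$ of $E_s^{-1}$ satisfy $u_i\tilde B_s=e_i$ for $i\le n$ and $u_i\tilde B_s=0$ for $i>n$. Hence $C_s=\sum_{i\le n}\RR_{\ge0}u_i+\sum_{i>n}\RR u_i$. The map $v\mapsto vG_{s;\cB}$ is injective, and all cones of a fan have the same lineality space. This gives the description of $\tau_s$. In the situation of part 2 the bijection $\varphi$ is linear on each chamber, so by C3 it gives the isomorphism of fans.
\end{proof}

\section{Application I: Global Khovanskii bases}\label{sec:global}

In this section we assume full rank, but no grading and no largeness. Let $\cB\subset A\setminus\{0\}$ be finite and fix a seed $t$. A {\bf domain} is a maximal cone of the normal fan of the Newton polytope of $\prod_{b\in\cB}b$, in the chart of $t$. Domains correspond to vertices. In this chart all functions $v\mapsto v(b)$, $b\in\cB$, are linear on each domain.

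\begin{Proposition}\label{prop:domain}
If $\cB$ is a Khovanskii basis for $\gv_s$, then $C_s$ contains a domain.
\end{Proposition}

\begin{proof}
Finitely many vectors that are positive for a total order on $\ZZ^d$ lie in an open half-space. So on a nonempty open subset of $C_s^\circ$ we have
\begin{equation}\label{eq:lin}
v(b)=\langle v_s,\gv_s(b)\rangle\quad\text{for all }b\in\cB .
\end{equation}
Let $D$ be a domain whose interior meets this subset. The charts of $s$ and $t$ are linearly related on $C_s$, so \eqref{eq:lin} holds on $D\cap C_s$.

Suppose $D\not\subset C_s$. Then the interior of $D$ contains a point $v_0\in C_s$ with $K_s(v_0)=\{k\}$ for some $k$. Put $s'=\mu_k(s)$. By C2 and C4, the elements $A_{i;t}^{\{k\}}$ are all Laurent monomials in $A_s$, or all Laurent monomials in $A_{s'}$. By \eqref{eq:local}, near $v_0$ the chart of $t$ is therefore linearly related to the chart of some $\sigma\in\{s,s'\}$. So in the chart of $\sigma$ each $\init_{v_0}(b)$ is a single term, say with exponent $q_b$.

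Each $b$ is a Laurent polynomial in both $A_s$ and $A_{s'}$. So for $e>0$ the coefficient of $A_{k;\sigma}^{-e}$ in $b$ is divisible by $(1+\hat y_{k;\sigma})^e$. Since $v_0(\hat y_{k;\sigma})=0$, the initial form of this coefficient is divisible by it as well, and cannot be a single term. Hence $(q_b)_k\ge0$ for all $b\in\cB$.

If $\sigma=s$, then \eqref{eq:lin} gives $\gv_s(b)_k=(q_b)_k\ge0$ for all $b$. If $\sigma=s'$, then \eqref{eq:lin} and \eqref{eq:mut} give $\gv_s(b)_k=-(q_b)_k\le0$ for all $b$. In either case $\gv_s(\cB)$ cannot generate both $\gv_s(A_{k;s})$ and $\gv_s(A_{k;s'})$, whose $k$th entries are $1$ and $-1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Distinct chambers have disjoint interiors, so Proposition~\ref{prop:domain} gives the bound. In particular, a finite global Khovanskii basis allows only finitely many seeds.

Conversely, let $A$ be of finite type. Then the $\gv$-vector fans are complete \cite{HPS}, so the chambers cover $\cT$. Moreover the cluster monomials $\vartheta$, with frozen exponents allowed in $\ZZ$, form a basis of the upper cluster algebra and have distinct $\gv$-vectors in each seed \cite[Theorem 0.3 and Proposition 0.7]{GHKK}. Write a nonzero $f\in A$ as $\sum c_i\vartheta_i$ with all $c_i\ne0$.

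Fix a frozen variable. By \eqref{eq:mut} there is $v\in\cT$ with value $1$ on it and value $0$ on all other cluster variables. Choose $s$ with $v\in C_s$. Among the $\vartheta_i$ with least $v(\vartheta_i)$, take the one with least $\gv_s(\vartheta_i)$. Its term $A_s^{\gv_s(\vartheta_i)}$ does not cancel in $f$. So $\min_iv(\vartheta_i)=v(f)\ge0$. Thus all frozen exponents of all $\vartheta_i$ are nonnegative. For any seed $s$ the value $\gv_s(f)$ is one of the $\gv_s(\vartheta_i)$, so the cluster variables form a global Khovanskii basis.
\end{proof}

For this last basis each chamber is a domain, so the bound is attained in every finite type.

\begin{Remark}\label{rmk:convex}
Let $A$ be positively graded of full rank, let $\cB$ be a finite generating set of cluster variables containing the cluster of $t$, and let $s$ be a Khovanskii seed. Then \emph{every convex cone in $\trop^+(J_\cB)$ that contains $\tau_s$ equals $\tau_s$}. Indeed, by Lemma~\ref{lem:param}.3 its preimage is convex in the chart of $t$, and $\varphi$ is linear on it. So the preimage lies in a domain containing $C_s$, and this domain is $C_s$ by Proposition~\ref{prop:domain}. Applied to the cone $\tau$ in the proof of Theorem~\ref{thm:main}, this shows that part 1 holds here without largeness.
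\end{Remark}

\section{Application II: Grassmannians and flag varieties}\label{sec:Gr}

\begin{proof}[Proof of Corollary~\ref{cor:Gr}]
In both cases the algebra generated by the Pl\"ucker coordinates is a positively graded cluster algebra of full rank, with $(k-1)(\ell-k-1)$ or $\binom{\ell-1}2$ mutable directions. The Pl\"ucker coordinates are cluster variables and include a cluster \cite{Sco,BFZ,FWZ}. Both patterns have a maximal green sequence \cite{MS,ShW}, so their cluster complexes are large. Now apply Theorem~\ref{thm:main} and Corollary~\ref{cor:rays}.
\end{proof}

By Remark~\ref{rmk:convex}, a maximal prime cone is never a proper part of a cone in a coarser fan structure on $\trop^+(J)$. In particular, for all $k$ and $\ell$, a non-simplicial maximal cone of the Speyer--Williams fan \cite{SW} contains no maximal prime cone. For full flags with $\ell=4$, the computation in \cite[\S5.1]{Bos} finds twelve positive maximal prime cones. So the Pl\"ucker coordinates are a Khovanskii basis for exactly twelve of the fourteen seeds.

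\end{document}
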